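# Tight Query and Round Bounds for Finding a Banks Winner

Claude

*Autonomous unpublished manuscript*

## Abstract

A Banks winner of a tournament is the top vertex of a maximal transitive subtournament. Every Banks winner is a king, and the classical deterministic algorithm for finding a king returns a Banks winner. The best published bounds on the number of arc queries are the same for both problems: $\Omega(n^{4/3})$ and $O(n^{3/2})$ [Shen, Sheng, Wu SICOMP'03].

We close this gap for Banks winners. For deterministic algorithms on $n$-vertex tournaments, we prove the following.

- **Tight query lower bound:** Finding one Banks winner requires $\frac23 n^{3/2}-O(n\log n)$ queries. Its query complexity is therefore $\Theta(n^{3/2})$.
- **A barrier for king algorithms:** Finding a king whose two-step paths can all be routed through $c$ transitive subtournaments requires $\frac23 n^{3/2}/\sqrt c-O(n\log n)$ queries.
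- **Tight round-query tradeoff:** With $r\ge C\log\log n$ rounds of queries, for an absolute constant $C$, finding a Banks winner takes $\Theta\big(n^2/(r\log n)+n^{3/2}\big)$ queries. In particular, $\Theta(\sqrt n/\log n)$ rounds are necessary and sufficient for $O(n^{3/2})$ queries.

## 1 Introduction

A tournament records the winner of every pairwise comparison among $n$ alternatives. It need not have a vertex that beats all the others, so social choice theory studies weaker notions of a winner. A *king* is a vertex that reaches every other vertex in at most two steps. A *Banks winner* is the top vertex of an inclusion-maximal transitive subtournament. Banks [Ban85] showed that these are exactly the alternatives that some amendment agenda elects under sophisticated voting. Every Banks winner is a king, but the converse fails.

The running time of the basic problems is understood. Woeginger [Woe03] proved that recognizing a Banks winner is NP-complete. Hudry [Hud04] observed that a greedy procedure nevertheless finds *some* Banks winner in $O(n^2)$ time.

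When comparisons are expensive, the relevant cost is the number of arcs that an algorithm inspects. Maiti and Dey [MD24] showed that computing the set of all Banks winners takes $\Omega(n^2)$ queries, even with randomization. A single winner is much cheaper. Shen, Sheng and Wu [SSW03] gave a deterministic $O(n^{3/2})$-query algorithm for finding a king and proved an $\Omega(n^{4/3})$ lower bound; see also Ajtai, Feldman, Hassidim and Nelson [AFHN16]. Abboud, Grossman, Naor and Solomon [AGNS24] gave a randomized algorithm with at most $2n$ expected queries. Both algorithms output Banks winners, as we recall in Section 3.

The deterministic complexity of finding a king is a long-standing open problem [AGNS24, ILM26]. To our knowledge, the only previous bounds for finding a Banks winner are those inherited from kings. In particular, it was not known whether the Shen–Sheng–Wu algorithm is optimal even for the stronger guarantee that it provides.

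> *Question: How many queries does a deterministic algorithm need to find one Banks winner?*

Adaptivity is a second resource. The Shen–Sheng–Wu algorithm uses $O(\sqrt n)$ rounds of queries. By contrast, Ismaili Alaoui, Lachish and Mande [ILM26], improving on [BJRS22, LRT22], recently used two rounds and $O_\varepsilon(n^{4/3})$ queries to find a vertex that reaches a $1-\varepsilon$ fraction of the tournament in two steps.

> *Question: Can a Banks winner be found deterministically with both few queries and few rounds?*

### 1.1 Our Results

All logarithms are base 2. Our first theorem answers the first question.

**Theorem 1.1.** *Every deterministic algorithm that finds a Banks winner in an $n$-vertex tournament makes at least $\frac23 n^{3/2}-34\,n\log(2n)$ queries in the worst case.*

This matches [SSW03] up to a constant factor. It also applies to every rule that selects among Banks winners.

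We deduce Theorem 1.1 from a more general statement. Call $v$ a *$c$-chain king* if there are at most $c$ transitive sets, each consisting only of $v$ and out-neighbors of $v$, such that every vertex outside their union is beaten by a vertex in their union. The 1-chain kings are exactly the Banks winners, and the $n$-chain kings are exactly the kings.

**Theorem 1.2.** *For every integer $c\ge1$, every deterministic algorithm that finds a $c$-chain king makes at least $\frac23 n^{3/2}/\sqrt c-34\,n\log(2n)$ queries in the worst case.*

We do not determine the complexity of finding an unrestricted king. Theorem 1.2 does constrain faster king algorithms. If one uses $O(n^{3/2-\delta})$ queries for a fixed $0<\delta\le 1/6$, then on some input every set of intermediate vertices that certifies its output needs $\Omega(n^{2\delta})$ transitive sets to cover it.

For the second question, let $Q(n,r)$ be the least worst-case number of queries of a deterministic algorithm that finds a Banks winner in at most $r$ rounds.

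**Theorem 1.3.** *There is an absolute constant $C$ such that, for all sufficiently large $n$ and all $r\ge C\log\log n$,*
$$Q(n,r)=\Theta\!\left(\frac{n^2}{r\log n}+n^{3/2}\right).$$
*The lower bound holds for every $r\ge1$.*

Thus polylogarithmically many rounds save only a polylogarithmic factor over reading the whole tournament. Table 1 summarizes the bounds.

| Citation | Model | Rounds | Queries |
|---|---|---|---|
| Abboud, Grossman, Naor, Solomon [AGNS24] † | randomized | unrestricted | at most $2n$ expected |
| Shen, Sheng, Wu [SSW03] † | deterministic | $O(\sqrt n)$ | $O(n^{3/2})$ |
| Shen, Sheng, Wu [SSW03] † | deterministic | unrestricted | $\Omega(n^{4/3})$ |
| **New** | deterministic | unrestricted | at least $(\frac23-o(1))n^{3/2}$ |
| **New** | deterministic | $r\ge C\log\log n$ | $\Theta(n^2/(r\log n)+n^{3/2})$ |

*Table 1: Bounds for finding one Banks winner. Results marked † were stated for kings and carry over directly.*

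### 1.2 Paper organization

Section 2 gives the definitions and three basic lemmas, and Section 3 outlines the proofs. Section 4 proves Theorems 1.1 and 1.2. Sections 5 and 6 prove the lower and upper bounds of Theorem 1.3. Section 7 lists open questions.

## 2 Preliminaries

Let $T$ be a tournament on a known set $V$ of $n$ vertices. We write $x\to y$ if $x$ beats $y$, and call $x$ the *tail* and $y$ the *head* of this arc. Let $N^+[v]$ consist of $v$ and all vertices that $v$ beats.

A query names two vertices and returns the arc between them. We count only queries, and assume that no pair is queried twice. In each *round*, an algorithm submits a batch of queries determined by the answers from earlier rounds.

A *chain* is a vertex set that induces a transitive subtournament. The *top* of a nonempty chain is the member that beats all the others. A set $S$ *dominates* $y$ if $y\in S$ or some member of $S$ beats $y$. It is *dominating* if it dominates every vertex. In this language, $v$ is a $c$-chain king if $N^+[v]$ contains a dominating set that is a union of at most $c$ chains.

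**Lemma 2.1 (Standard).** *A vertex is a Banks winner if and only if it is the top of a dominating chain.*

*Proof.* A maximal chain is dominating, because an undominated vertex would beat all its members and could be added. Conversely, extend a dominating chain $S$ to a maximal chain $S'$. No vertex outside $S$ beats all of $S$. Hence the top of $S'$ lies in $S$, and it is the top of $S$. ∎

Adding $v$ to a chain inside $N^+[v]$ gives a chain with top $v$. So Lemma 2.1 shows that the 1-chain kings are the Banks winners.

**Lemma 2.2 ([Ste59, EM64]).**

1. *Every tournament on at least $2^{k-1}$ vertices has a chain of size $k$.*
2. *For every $n$, some $n$-vertex tournament has no chain of size greater than $2\log n+1$.*

An algorithm outputs only a vertex, and need not know a chain that certifies it. The next lemma lets our lower bounds reason about queried arcs anyway.

**Lemma 2.3 (Completion).** *Suppose an algorithm halts with output $v$. Let $W$ consist of $v$ and the heads of the queried arcs with tail $v$. Let $T$ be any tournament that agrees with the answers and directs every unqueried pair between $W$ and $V\setminus W$ into $W$. Then:*

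1. *$N^+[v]=W$.*
2. *If $S\subseteq W$ is dominating and contains $v$, then every $y\ne v$ is the head of a queried arc with tail in $S$.*

*Proof.* Every unqueried pair containing $v$ has its other endpoint outside $W$, so it is directed into $v$. This proves the first claim.

For the second claim, if $y\in W$ we use the queried arc $v\to y$. Otherwise some $s\in S$ beats $y$. This arc leaves $W$, so it was queried. ∎

## 3 Technical Overview

### 3.1 Previous Work

**Pivoting.** The algorithms of [SSW03, AGNS24] maintain a set $R$ of surviving vertices. They choose a pivot in $R$, compare it with all of $R$, and keep only the vertices that beat it. Each pivot beats all earlier pivots. When $R$ becomes empty, the pivots form a dominating chain, so the last one is a Banks winner.

A random pivot removes at least half of $R$ in expectation. A deterministic algorithm can query all pairs among about $2\sqrt n$ survivors to obtain a pivot that removes $\sqrt n$ vertices. It then needs $O(\sqrt n)$ pivots, each costing $O(n)$ queries.

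**The degree adversary.** The lower bound of [SSW03, AFHN16] awards each comparison to the endpoint with fewer previous wins. A vertex can then collect many wins only if its opponents also have many wins. Biswas, Jayapaul, Raman and Satti [BJRS22] showed that a king can be found against this adversary in $O(n^{4/3})$ queries.

### 3.2 Our Techniques

**An $\Omega(n^{3/2})$ lower bound.** The degree adversary is predictable, which allows an algorithm to build long chains. We follow its rule only while one endpoint has fewer than $t\approx\sqrt n$ wins, and otherwise toss a coin. Each vertex then has at most $t$ predictable wins, and a union bound limits the relevant chains to $O(t)$ vertices.

If every vertex reaches $t$ wins, the algorithm has made $nt$ queries. It can save queries only at vertices that stay below this threshold, and the final chain must beat those vertices through queried arcs. We show that one chain accounts for a total saving of at most about $t^3/3$. This leaves $nt-t^3/3\approx\frac23n^{3/2}$ queries.

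**A lower bound for $r$ rounds.** We classify vertices by the round in which their number of incident queries first exceeds a threshold. Within each class, we answer according to a fixed tournament whose chains have size $O(\log n)$. The final chain therefore has $O(r\log n)$ vertices, which forces the threshold $\Theta(n/(r\log n))$ to be exceeded at most vertices.

**A matching algorithm.** Choosing one pivot at a time misses this lower bound by a logarithmic factor. We instead choose $\Theta(\log n)$ pivots at once. As in [LRT22, ILM26], we query a fixed template graph and then all pairs in a small set of candidates. Our template has small common neighborhoods. Consequently, whichever logarithmic chain appears among the candidates, its members eliminate largely different vertices.

## 4 An $\Omega(n^{3/2})$ lower bound

In this section we prove Theorem 1.2. Theorem 1.1 is the case $c=1$.

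Fix a deterministic algorithm that always returns a $c$-chain king, and set
$$t=\left\lfloor\sqrt{n/c}\right\rfloor,\qquad \lambda=\log(2n).$$
If $t<\lambda$, then $\sqrt{n/c}<2\lambda$ and the claimed bound is negative. We therefore assume $t\ge\lambda\ge1$.

### 4.1 Adversary

The adversary keeps a *score* $\sigma(x)\in\{0,\dots,t\}$ for each vertex $x$, initially zero. Given a query, it names the endpoints $x,y$ so that $\sigma(x)\le\sigma(y)$, breaking ties by a fixed rule.

1. If $\sigma(x)<t$, it answers $x\to y$ and increases $\sigma(x)$ by one. We call this arc *forced*.
2. Otherwise both scores equal $t$, and it orients the pair by a fresh fair coin. We call this arc *free*.

When the algorithm outputs $v$, define $W$ as in Lemma 2.3. The adversary orients the unqueried pairs as follows, without changing any score.

- Pairs between $W$ and $V\setminus W$ are directed into $W$.
- Pairs inside $W$ are oriented one at a time by fresh fair coins. These arcs are also called free.
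- Pairs inside $V\setminus W$ are oriented by a fixed rule.

Every arc inside $W$ is now forced or free, and every vertex is the tail of at most $t$ forced arcs.

**Lemma 4.1.** *With positive probability, every chain of size $k$ in the resulting tournament contains at most $k\lambda$ free arcs, for every $k$.*

*Proof.* Fix a sequence $(s_0,\dots,s_{k-1})$ of distinct vertices. Call a coin *relevant* if it orients a pair $\{s_i,s_j\}$. Say that it *agrees* if the vertex with the larger index wins.

The pair that a coin orients is determined before the coin is tossed. So each relevant coin agrees with probability $1/2$, conditioned on the entire past.

Suppose the sequence is a chain, listed from bottom to top, with more than $k\lambda$ free arcs. Then at least $\lceil k\lambda\rceil$ relevant coins are tossed, and the first $\lceil k\lambda\rceil$ of them all agree. This has probability at most $2^{-k\lambda}=(2n)^{-k}$. There are at most $n^k$ sequences of length $k$, so the total failure probability is at most $\sum_{k=1}^n2^{-k}<1$. ∎

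Fix an outcome satisfying Lemma 4.1, and let $T$ be the resulting tournament. The algorithm is deterministic and $T$ agrees with all the answers. On input $T$, it therefore makes the same queries and outputs $v$. In particular, $v$ is a $c$-chain king of $T$.

### 4.2 Analysis of one chain

From now on, $\sigma$ denotes the final scores. Define the *deficit* of $y$ as $\delta(y)=t-\sigma(y)\ge0$. For a set $S$, let $\Gamma(S)$ consist of $S$ and the heads of all queried arcs with tail in $S$.

**Lemma 4.2.** *Every chain $S\subseteq W$ satisfies*
$$\sum_{y\in\Gamma(S)}\delta(y)\le\frac{t^3}{3}+33\lambda t^2.$$

*Proof.* We may assume that $S$ is nonempty. List it as $s_0,\dots,s_{k-1}$ from bottom to top, so that $s_i$ beats exactly $i$ members of $S$. Suppose $a_i$ of these arcs are forced and $b_i$ are free. Then
$$a_i+b_i=i,\qquad a_i\le t,\qquad \sum_i b_i\le k\lambda.$$
Summing over $i$ gives $\binom k2\le kt+k\lambda$. Hence
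$$k\le2t+2\lambda+1\le5t. \tag{1}$$
Put $h=k-1$. Since $a_i^2=(i-b_i)^2\ge i^2-2kb_i$, we also have
$$\sum_i a_i^2\ge\frac{h^3}{3}-2k^2\lambda. \tag{2}$$

Next we bound the deficits of the vertices outside $S$ that $s_i$ beats through queried arcs. The head of a queried free arc has score $t$, so its deficit is zero.

Let $s_i\to y$ be the $j$-th forced arc with tail $s_i$, in chronological order. Just before this query, $s_i$ had score $j-1$, and the score of $y$ was at least as large. Scores never decrease, so $\delta(y)\le t-j+1$.

At most $t-a_i$ forced arcs go from $s_i$ to $V\setminus S$, and they have distinct indices $j$. The total deficit of their heads is thus at most
$$\sum_{j=1}^{t-a_i}(t-j+1)=\frac{t(t+1)-a_i(a_i+1)}2\le\frac{t^2+t-a_i^2}{2}.$$
The members of $S$ have total deficit at most $kt$. Using (2), we obtain
$$
\begin{aligned}
\sum_{y\in\Gamma(S)}\delta(y)
&\le kt+\frac{k(t^2+t)}2-\frac{h^3}6+k^2\lambda\\
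&=\left(\frac{ht^2}2-\frac{h^3}6\right)+\frac{t^2}2+\frac{3kt}2+k^2\lambda.
\end{aligned}
$$
The term in parentheses equals $t^3/3-(h-t)^2(h+2t)/6$, which is at most $t^3/3$. By (1), the remaining terms sum to at most $8t^2+25\lambda t^2\le33\lambda t^2$. ∎

### 4.3 Counting the queries

*Proof of Theorem 1.2.* By Lemma 2.3, $N^+[v]=W$. So there are chains $S_1,\dots,S_c\subseteq W$, possibly empty, whose union is dominating. Add $v$ to $S_1$, which remains a chain.

By the second part of Lemma 2.3, the sets $\Gamma(S_1),\dots,\Gamma(S_c)$ cover $V$. Lemma 4.2 and the inequality $ct^2\le n$ give
$$\sum_{y\in V}\delta(y)\le c\left(\frac{t^3}3+33\lambda t^2\right)\le\frac{nt}3+33\lambda n.$$
Each query increases the total score by at most one. The number of queries on $T$ is therefore at least
$$\sum_{y\in V}\sigma(y)=nt-\sum_{y\in V}\delta(y)\ge\frac23nt-33\lambda n\ge\frac{2n^{3/2}}{3\sqrt c}-34\lambda n.\qquad∎$$

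## 5 A lower bound for $r$ rounds

The following proposition and Theorem 1.1 together give the lower bound in Theorem 1.3.

**Proposition 5.1.** *For all $n\ge4$ and $r\ge1$,*
$$Q(n,r)\ge\frac{n^2}{16(r+1)(2\log n+1)}.$$

### 5.1 Adversary

By Lemma 2.2, fix a tournament $T_0$ on $V$ whose chains have size at most $2\log n+1$. Set
$$L=(r+1)(2\log n+1),\qquad \theta=\frac n{4L}.$$

A vertex is *heavy in round $i$* if it belongs to more than $\theta$ of the pairs queried in rounds $1,\dots,i$. Otherwise it is *light in round $i$*. The adversary knows these statuses once the $i$-th batch is submitted. It answers each query in that batch as follows.

1. If exactly one endpoint is light, the light endpoint wins.
2. Otherwise the answer is taken from $T_0$.

When the algorithm outputs $v$, define $W$ as in Lemma 2.3. Direct the unqueried pairs between $W$ and $V\setminus W$ into $W$, and orient all other unqueried pairs as in $T_0$. Call the resulting tournament $T$. A correct algorithm has this same execution on $T$, so $v$ is a Banks winner of $T$.

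### 5.2 Analysis

The *level* of a vertex is the first round in which it is heavy, or $\infty$ if there is no such round. There are at most $r+1$ levels.

**Lemma 5.2.** *Every chain of $T$ contained in $W$ has size at most $L$.*

*Proof.* Two vertices of the same level have the same status in every round. If both lie in $W$, their arc therefore agrees with $T_0$, whether or not it was queried. So the members of the chain on any one level form a chain of $T_0$, and there are at most $2\log n+1$ of them. ∎

*Proof of Proposition 5.1.* By Lemma 2.1, $v$ is the top of a dominating chain $S$. We have $S\subseteq N^+[v]=W$, so $|S|\le L$.

Let $y\ne v$ have level $\infty$. By Lemma 2.3, there is a queried arc $s\to y$ with $s\in S$. Since $y$ is always light, $s$ was light in the round of this query. A vertex takes part in at most $\theta$ queries during the rounds in which it is light. Hence the number of vertices of level $\infty$ is at most
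$$1+\theta|S|\le1+\frac n4\le\frac n2.$$
Each of the other vertices takes part in more than $\theta$ queries. Every query has two endpoints, so there are at least $n\theta/4=n^2/(16L)$ queries. ∎

## 6 A matching $r$-round algorithm

In this section we prove the upper bound in Theorem 1.3.

### 6.1 Choosing many pivots at once

**Lemma 6.1.** *Let $P$ be a set of $m$ vertices, where $m$ exceeds a sufficiently large absolute constant. With two rounds and $O(m^2/\log m)$ queries, a deterministic algorithm can find a chain $K\subseteq P$, together with its order, such that $|K|\le\log m$ and $K$ dominates at least $m/256$ vertices of $P$.*

*Proof.* Set $k=\lfloor(\log m)/4\rfloor$ and $p=1/(16k)$. There is an undirected graph $H$ on $P$ with the following properties:

- every degree lies between $pm/2$ and $2pm$;
- any two distinct vertices have at most $2p^2m$ common neighbors.

To see this, include each edge independently with probability $p$. By the Chernoff bound, each of the $O(m^2)$ conditions fails with probability $\exp(-\Omega(m/\log^2m))$. So all of them hold with positive probability. The algorithm uses the lexicographically first such graph, which does not depend on the input tournament.

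In the first round, query the edges of $H$. There are at most $pm^2=O(m^2/\log m)$ of them. Let $D(x)$ be the set of $H$-neighbors that $x$ beats, and call $x$ a *candidate* if $|D(x)|\ge pm/8$.

We have $\sum_x|D(x)|=|E(H)|\ge pm^2/4$. The noncandidates contribute at most $pm^2/8$ to this sum, and each candidate contributes at most $2pm$. Thus there are at least $m/16$ candidates.

In the second round, choose $2^k\le m^{1/4}\le m/16$ candidates and query all pairs among them. This costs at most $\sqrt m$ queries. By Lemma 2.2, they contain a chain $K$ of size $k$. The bound on common neighbors gives
$$
\Big|\bigcup_{x\in K}D(x)\Big|
\ge k\cdot\frac{pm}8-\binom k2\cdot2p^2m
\ge\frac m{128}-\frac m{256}=\frac m{256}.\qquad∎
$$

### 6.2 Algorithm

The algorithm takes an integer parameter $\rho$ with $1\le\rho\le\sqrt n/\log n$.

> **Algorithm 1: Banks-Winner$(T,\rho)$**
>
> 1. Set $s\gets\lceil n/\rho\rceil$, $\tau\gets n/\sqrt{\rho\log n}$, $S\gets\varnothing$ and $R\gets V$.
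> 2. While $|R|>\tau$:
>    - (a) Choose $P\subseteq R$ with $|P|=\min\{s,|R|\}$.
>    - (b) Apply Lemma 6.1 to $P$, obtaining a chain $K$.
>    - (c) In one round, query all unknown pairs between $K$ and $R\setminus K$.
>    - (d) Set $S\gets S\cup K$ and $R\gets\{x\in R\setminus K: x\text{ beats every member of }K\}$.
> 3. In one round, query all unknown pairs inside $R$. Add a maximal chain of $T[R]$ to $S$.
> 4. Return the top of $S$.

Since $s\ge\sqrt n$ and $\tau\ge n^{3/4}$, every set $P$ has at least $\sqrt n$ vertices. So Lemma 6.1 applies when $n$ is large, and $\log|P|=\Theta(\log n)$.

**Lemma 6.2.** *Algorithm 1 returns a Banks winner.*

*Proof.* The loop maintains two properties: $S$ is a chain whose order is known, and $R$ is exactly the set of vertices not dominated by $S$. Indeed, every vertex of $R$ beats all of $S$, so a chain $K\subseteq R$ can be placed above $S$. Step 2(d) then removes precisely the newly dominated vertices.

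The chain added in Step 3 also lies above $S$, and it dominates $R$ by maximality. The final $S$ is therefore a dominating chain, and Lemma 2.1 applies. ∎

### 6.3 Analysis of queries and rounds

**Lemma 6.3.** *Algorithm 1 uses at most $768\rho+O(\log\log n)$ rounds and $O(n^2/(\rho\log n))$ queries.*

*Proof.* Each iteration uses three rounds and removes at least $|P|/256$ vertices from $R$. It makes $O(|P|^2/\log n+|R|\log n)$ queries.

There are at most $256n/s\le256\rho$ iterations with $|R|\ge s$. Their total cost is
$$O\!\left(\rho\Big(\frac{s^2}{\log n}+n\log n\Big)\right)=O\!\left(\frac{n^2}{\rho\log n}\right),$$
where we used $s\le2n/\rho$ and $\rho\le\sqrt n/\log n$.

In every later iteration $P=R$, so $|R|$ is multiplied by at most $255/256$. Since $s/\tau\le2\sqrt{\log n}$, there are $O(\log\log n)$ such iterations. Their costs sum geometrically to $O(s^2/\log n+s\log n)$, which is within the same bound.

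Finally, Step 3 uses one round and at most $\tau^2=n^2/(\rho\log n)$ queries. ∎

*Proof of Theorem 1.3.* The lower bound follows from Theorem 1.1 and Proposition 5.1. For the upper bound, run Algorithm 1 with
$$\rho=\min\left\{\left\lfloor\frac r{1536}\right\rfloor,\ \left\lfloor\frac{\sqrt n}{\log n}\right\rfloor\right\}.$$
If $C$ and $n$ are large enough and $r\ge C\log\log n$, then $\rho\ge1$ and the algorithm uses at most $r$ rounds. By Lemma 6.3, it makes $O(n^2/(r\log n)+n^{3/2})$ queries. ∎

## 7 Conclusion

Three questions remain.

1. For which values of $c$ is Theorem 1.2 tight? Tightness at $c=n^{1/3}$ would give an optimal $O(n^{4/3})$-query algorithm for kings.
2. What is the leading constant for Banks winners? Theorem 1.1 shows that it is at least $2/3$.
3. What is $Q(n,r)$ for $r=o(\log\log n)$? In particular, do a constant number of rounds and $o(n^2)$ queries suffice?
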